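\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newcommand{\mmkc}{\textsc{Minmax $k$-cut}\xspace}
\newcommand{\mskc}{\textsc{Minsum $k$-cut}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\mcp}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Parameterized Approximation Scheme\\ for Min-max $k$-cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\mmkc asks for a partition of an edge-weighted $n$-vertex graph into $k$ non-empty parts in which the largest weight leaving a part is as small as possible. Chandrasekaran and Wang gave a $(1+\epsilon)$-approximation with run-time $(k/\epsilon)^{O(k^2)}$ times a polynomial. They derived it from an exact $(k\lambda)^{O(k^2)}n^{O(1)}$-time algorithm for unweighted instances whose optimum is at most $\lambda$. We give a short proof of both results with the same bounds. In place of the unbreakable tree decomposition theorem on which their proof relies, we use a recursive partition of the vertex set that is built by an elementary uncrossing argument. The dynamic program on this partition is a single recurrence.
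\end{abstract}

\section{Introduction}\label{sec:intro}

A partition of a graph is often judged by its worst part. This leads to \mmkc. We are given a graph $G=(V,E)$ on $n$ vertices, weights $w:E\to\mathbb{R}_{\ge 0}$, and an integer $2\le k\le n$. A \emph{$k$-partition} is a partition of $V$ into non-empty sets $V_1,\ldots,V_k$, and we seek one that minimizes
\[
\cost_G(V_1,\ldots,V_k):=\max_{i\in[k]} w(\delta(V_i)),
\]
where $\delta(S)$ is the set of edges between $S$ and $V\setminus S$. We write $\OPT(G)$ for the minimum. Chandrasekaran and Wang \cite{CW} proved that this problem is W[1]-hard with parameter $k$, and that it nevertheless has a parameterized approximation scheme. Our purpose is to give a simpler proof of the latter result.

\medskip
\noindent\emph{\mskc and prior works.}
The older problem of minimizing $\sum_i w(\delta(V_i))$, called \mskc, has a polynomial-time algorithm for each fixed $k$ \cite{GH} and a $2$-approximation in general \cite{SV}. Gupta, Lee, and Li \cite{GLL} were the first to beat the factor $2$ in time $f(k)n^{O(1)}$. Lokshtanov, Saurabh, and Surianarayanan \cite{LSS} then obtained an approximation scheme. They sample edges to make the optimum logarithmic in $n$, and solve the sampled instance exactly by dynamic programming over an unbreakable tree decomposition. Tree packing \cite{Kar00,Tho,CQX} keeps the number of states small. The proof in \cite{CW} imports the decomposition theorem of \cite{LSS} and builds a new dynamic program on it, with six layers of subproblems and two rounds of color coding.

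\medskip
\noindent\emph{Unbreakable decompositions.}
These are tree decompositions in which every small cut splits every bag very unevenly. They were introduced in \cite{CLPPS} and sharpened in \cite{CKL}. Kumabe \cite{Kum} and Anand, Kipouridis, and W\k{e}grzycki \cite{AKW} recently constructed them in time single-exponential in the cut size. That is too slow for the present application, where the cut size is $\mathrm{poly}(k/\epsilon)\log n$. Li and Vaughn \cite{LV} gave a randomized near-linear-time construction and used it to speed up the algorithm of \cite{LSS}, keeping its two rounds of guessing. We know of no proof of the results for \mmkc other than that of \cite{CW}.

\subsection{Results}

We reprove the two algorithmic theorems of \cite{CW}. The first is the approximation scheme.

\begin{theorem}\label{thm:scheme}
Given an instance $(G,w,k)$ of \mmkc and $\epsilon\in(0,1)$, a randomized algorithm finds, with high probability, a $k$-partition of cost at most $(1+\epsilon)\OPT(G)$. It takes $(k/\epsilon)^{O(k^2)}n^{O(1)}$ steps when arithmetic on weights has unit cost. For integer weights bounded by $W\ge 2$, its bit complexity is $(k/\epsilon)^{O(k^2)}n^{O(1)}\log W$.
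\end{theorem}

The second is the exact algorithm behind it. Unweighted graphs may have parallel edges, and are specified by their edge multiplicities.

\begin{theorem}\label{thm:exact}
Given an unweighted instance $(G,k)$ of \mmkc and an integer $\lambda\ge 1$, a deterministic algorithm decides in time $(k\lambda)^{O(k^2)}n^{O(1)}$ whether $\OPT(G)\le\lambda$, and returns an optimum $k$-partition if so.
\end{theorem}

We use no lemma of \cite{CW} or \cite{LSS}. Apart from minimum cut algorithms and Chebyshev's bound on primes, the only results that we quote are the tree packing theorem of Nash-Williams and Tutte (Theorem~\ref{thm:NWT}) and Karger's sampling theorem (Theorem~\ref{thm:karger}).

\subsection{Outline of techniques}

We keep the overall plan of \cite{LSS,CW}, and our reduction from Theorem~\ref{thm:scheme} to Theorem~\ref{thm:exact} is a variant of theirs. The simplification lies in the proof of Theorem~\ref{thm:exact}. We view a $k$-partition as a coloring of the vertices and proceed in three steps.

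First, we use tree packing only to order the vertices so that an optimum coloring changes color $O(k^2)$ times. Passing from a tree to its depth-first order is standard (see, e.g., \cite{LV}). We then discard the tree. An ordering restricts to any subset, so the tree projections of \cite{LSS,CW} are not needed.

Second, we split $V$ recursively into sets with small boundary. When a set $U$ is split, we call the boundary vertices of its pieces \emph{terminals}. We require only that no proper subset of $U$ with a small cut contains many \emph{consecutive} terminals. This weak form of unbreakability is the main new point. It can be tested by minimum cut computations, and any violation can be uncrossed with the pieces to reduce the number of terminals (Lemma~\ref{lem:split}). Since the optimum changes color rarely, it still forces all but a few terminals to share one color. Improving a decomposition along a violating cut is the strategy of \cite{CKL}, and the uncrossing is of the kind used for min-max partitioning in \cite{ST,BFK}. Allowing boundaries twice as large as the cuts of interest is a device familiar from \cite{KT,CCHPP}.

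Third, we guess a periodic coloring of the terminals that is right on the few exceptional terminals and around them (Lemma~\ref{lem:periodic}). The guess groups the pieces into clusters. On the terminals of each cluster, the optimum either equals the guess or is constant, and these binary choices contribute additively to the cut values. This is a form of random separation \cite{CCC,CCHPP}, made deterministic by hashing modulo a prime \cite{FKS}. From \cite{CW} we take the idea of tables that store vectors of cut values and are only required to be ``correct'' and ``sound''.

\paragraph{Organization.}
Section~\ref{sec:tools} provides the tools for these three steps, and Section~\ref{sec:dp} combines them to prove Theorem~\ref{thm:exact}. Section~\ref{sec:reduction} reduces weighted instances to unweighted ones, and Section~\ref{sec:scheme} deduces Theorem~\ref{thm:scheme}.

\section{Tools for the exact algorithm}\label{sec:tools}

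A \emph{cut} is a set $\delta(S)$ with $\emptyset\ne S\subsetneq V$. We write $E[S]$ for the set of edges with both ends in $S$. In an unweighted graph we let $d(S):=|\delta(S)|$. Comparing the contribution of each edge to the two sides gives the posimodular inequality
\begin{equation}\label{eq:posi}
d(X\setminus S)+d(S\setminus X)\le d(X)+d(S).
\end{equation}
A \emph{coloring} of a set is a map from it to $[k]$. We identify $k$-partitions with the colorings of $V$ that use every color. An edge is \emph{bichromatic} if its ends have different colors. Finally, the power series of $e^{\ln n}$ gives $(\ln n)^j\le j!\,n$, and hence
\begin{equation}\label{eq:logs}
(\log n)^{O(k^2)}\le k^{O(k^2)}n.
\end{equation}

Our first lemma raises the connectivity of the graph at little cost. The greedy splitting in its proof also appears in \cite{SV,LSS,CW}.

\begin{lemma}\label{lem:augment}
There is a polynomial-time algorithm that, given a weighted graph $G$ and $\theta>0$, either correctly reports that $\OPT(G)<k\theta$, or adds at most $k-2$ edges of weight $\theta$ so that every cut has weight at least $\theta$.
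\end{lemma}

\begin{proof}
Start with the partition $\{V\}$. While there are fewer than $k$ parts and some part can be split into two non-empty sets with weight less than $\theta$ between them, split it. If we reach $k$ parts, then the total weight between parts is less than $k\theta$, so $\OPT(G)<k\theta$. Otherwise, join the at most $k-1$ parts in a path by new edges of weight $\theta$. Every cut now either splits a part or contains a new edge.
\end{proof}

\subsection{Ordering the vertices}

\begin{definition}
A \emph{run} of a coloring of a linearly ordered set is a maximal block of consecutive elements of one color. The coloring is \emph{tame} if it has at most $r:=3k^2$ runs.
\end{definition}

Subsets inherit the ordering, and every restriction of a tame coloring is tame.

\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tut}; see \cite{GW} for an algorithm]\label{thm:NWT}
A $2\lambda$-edge-connected unweighted graph has $\lambda$ edge-disjoint spanning trees, and they can be found deterministically in time polynomial in the number of edges.
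\end{theorem}

\begin{lemma}\label{lem:order}
Given an unweighted graph $G$ with $m$ edges and an integer $1\le\lambda\le\OPT(G)$, we can compute in time $(n+m)^{O(1)}$ a list of $\lambda$ orderings of $V$ such that every $k$-partition of cost at most $\lambda$ is tame in one of them.
\end{lemma}

\begin{proof}
Add edges using Lemma~\ref{lem:augment} with $\theta=\lambda/k$. Multiply all weights by $2k$ and regard them as multiplicities. The resulting graph is $2\lambda$-edge-connected, so we can find $\lambda$ edge-disjoint spanning trees in it. For each tree, order the vertices by their first visit in a depth-first traversal.

A $k$-partition of cost at most $\lambda$ has at most $k\lambda/2$ bichromatic edges in $G$, and thus at most $k^2\lambda+2\lambda(k-2)$ in the new graph. One of the trees therefore has at most $k^2+2k-4$ bichromatic edges. Its traversal crosses each of them twice, so its ordering has at most $2(k^2+2k-4)+1\le 3k^2$ runs.
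\end{proof}

\subsection{Splitting a set}

Fix an unweighted graph $G$ with $m$ edges, an ordering of $V$, and an integer $\lambda\ge1$. Put
\[
s:=2\lambda\qquad\text{and}\qquad q:=(s+1)^2 .
\]

\begin{definition}
A non-empty set $X\subseteq V$ is \emph{light} if $|X|=1$ or $d(X)\le s$. The \emph{boundary} $\partial X$ of a set $X$ consists of the vertices of $X$ that have a neighbor in $V\setminus X$. The \emph{terminals} of a partition $\mcp$ of a set $U\subseteq V$ are the vertices of $Z:=\bigcup_{X\in\mcp}\partial X$.
\end{definition}

Note that $|\partial X|\le s$ when $X$ is light, and that $\partial U\subseteq Z$. Terminals are \emph{consecutive} if they are consecutive in the ordering of $Z$. The next lemma replaces the decomposition theorem of \cite{LSS}.

\begin{lemma}\label{lem:split}
Given $U\subseteq V$ with $|U|\ge2$, we can compute in time $(n+m)^{O(1)}$ a partition $\mcp$ of $U$ into at least two light sets such that no set $S\subsetneq U$ with $d(S)\le s$ contains $q$ consecutive terminals of $\mcp$.
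\end{lemma}

\begin{proof}
Start with the partition $\mcp$ into singletons. To search for a set $S$ that violates the conclusion, compute a minimum cut between $I$ and $(V\setminus U)\cup\{v\}$ for every set $I$ of $q$ consecutive terminals and every $v\in U\setminus I$. We show that a violating set $S$ yields a partition of $U$ into at least two light sets with fewer terminals. The algorithm then stops after at most $n$ such improvements.

While some part $X\in\mcp$ has $d(S\setminus X)<d(S)$, replace $S$ by $S\setminus X$. This happens at most $s$ times, and each time $S$ loses at most $|\partial X|\le s$ terminals. So the final set $S$ has $d(S)\le s$ and contains at least $q-s^2=2s+1$ terminals. Every part $X$ now has $d(S\setminus X)\ge d(S)$, and thus $d(X\setminus S)\le d(X)$ by \eqref{eq:posi}. Hence $S$ and the non-empty sets $X\setminus S$, for $X\in\mcp$, form a partition of $U$ into light sets. It has at least two parts because $\emptyset\neq S\ne U$.

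Each terminal of the new partition is either an end of an edge of $\delta(S)$ or an old terminal outside $S$. The new partition therefore has at most $2s+|Z|-(2s+1)<|Z|$ terminals.
\end{proof}

\subsection{Guessing a coloring}

We also need to guess a tame coloring on a small unknown set, outside of which it is constant.

\begin{lemma}\label{lem:periodic}
Given an ordered set $Z$ with $|Z|\le n$, a color $a$, and an integer $t\ge 2$, we can compute in time $(kt)^{O(k^2)}n^{O(1)}$ a list of colorings of $Z$ with the following property. If $Y\subseteq Z$ has at most $t$ elements and $c$ is a tame coloring of $Z$ that equals $a$ outside $Y$, then some listed coloring agrees with $c$ on $Y$.
\end{lemma}

\begin{proof}
Identify $Z$, in order, with $\{1,\ldots,|Z|\}$. Let $p$ range over the first $\lfloor t^2\log_2 n\rfloor+1$ primes; by Chebyshev's bound, $p\le(t\log_2 n)^{O(1)}$. Let $g$ range over the colorings of $\mathbb{Z}_p$ obtained from the constant coloring $a$ by repainting at most $r$ cyclic intervals, each in a single color. There are at most $(kp^2)^r$ of these. List all the colorings $z\mapsto g(z\bmod p)$. The time bound follows from \eqref{eq:logs}.

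Now consider $Y$ and $c$. The product of the differences $y'-y$ over all $y<y'$ in $Y$ is at most $n^{t^2}$, so it has at most $t^2\log_2 n$ prime factors. Hence the elements of $Y$ are distinct modulo one of our primes $p$. Define $g(y\bmod p):=c(y)$ for $y\in Y$, and let $g$ equal $a$ elsewhere. Each run of $c$ whose color is not $a$ is an interval of integers contained in $Y$, so it maps onto a cyclic interval of $\mathbb{Z}_p$. There are at most $r$ such runs, so $g$ is among the colorings that we tried.
\end{proof}

\section{Exact algorithm parameterized by $k$ and the optimum value}\label{sec:dp}

We now prove Theorem~\ref{thm:exact}. The dynamic program takes an unweighted graph $G$ with $m$ edges, an ordering of $V$, and an integer $\lambda\ge1$. We call a coloring $c$ of $V$ \emph{good} if it is tame and $d(c^{-1}(i))\le\lambda$ for every color $i$.

Apply Lemma~\ref{lem:split} to $V$, and recursively to every part that is not a singleton. We call the sets that arise, including $V$, the \emph{nodes}. The parts into which a node is split are its \emph{children}. There are fewer than $2n$ nodes, and all of them are light (note that $d(V)=0$).

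\subsection{Subproblems of the dynamic program}

For a set $F$ of edges and a coloring $c$ defined on their ends, let $\cut(c,F)\in\mathbb{Z}^k$ be the vector whose $i$th coordinate counts the edges of $F$ with exactly one end of color $i$. This vector is additive over disjoint sets of edges.

\begin{definition}
A \emph{table} for a node $U$ assigns a set $T(U,\beta)\subseteq\{0,\ldots,\lambda\}^k$ to each tame coloring $\beta$ of $\partial U$. For all other $\beta$ we put $T(U,\beta):=\emptyset$.
\begin{enumerate}
\item \textbf{(Correctness)} The table is \emph{correct} if $\cut(c,E[U])\in T(U,c|_{\partial U})$ for every good coloring $c$.
\item \textbf{(Soundness)} The table is \emph{sound} if each $x\in T(U,\beta)$ is stored with a \emph{witness}, that is, a coloring $c$ of $U$ that extends $\beta$ and has $\cut(c,E[U])=x$.
\end{enumerate}
\end{definition}

A tame coloring is determined by the first element and the color of each run. Since $|\partial U|\le s$, a table has at most $(ks)^r=(k\lambda)^{O(k^2)}$ entries. We compute the tables from the leaves upward.

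\begin{lemma}\label{lem:step}
Given correct and sound tables for the children of a non-singleton node $U$, we can compute a correct and sound table for $U$ in time $(k\lambda)^{O(k^2)}(n+m)^{O(1)}$.
\end{lemma}

Before proving the lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $G$ has at least $k$ components, then grouping them gives a $k$-partition of cost $0$. Suppose it has fewer. Cap all multiplicities at $\lambda+1$; this changes neither the set of $k$-partitions of cost at most $\lambda$ nor their costs. Next, replace each edge by $k$ copies, add fewer than $k$ edges to make the graph connected, and replace $\lambda$ by $k\lambda+k-1$. A cost $x$ becomes a cost between $kx$ and $kx+k-1$, so it suffices to solve the new instance. Thus we may assume that $G$ is connected and $m=O(\lambda n^2)$.

For $\lambda'=1,2,\ldots,\lambda$ in turn, do the following for each ordering that Lemma~\ref{lem:order} returns for $\lambda'$. Using $\lambda'$ in the role of $\lambda$, build the nodes and compute a correct and sound table for each. For a singleton, every entry consists of the zero vector; for the other nodes, use Lemma~\ref{lem:step}. Since $\partial V=\emptyset$, the table for $V$ has one entry. If this entry contains a vector with no zero coordinate, return its witness and stop. If we never stop, report that $\OPT(G)>\lambda$.

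By soundness, a returned coloring uses all $k$ colors and has cost at most $\lambda'$. So we do not stop while $\lambda'<\OPT(G)$. When $\lambda'=\OPT(G)$, an optimum $k$-partition $c$ is good for one of the orderings. By correctness, the entry for $V$ then contains $\cut(c,E)$, which has no zero coordinate because $G$ is connected. Hence we stop at this value of $\lambda'$ and return an optimum. We compute fewer than $2n\lambda^2$ tables in all, which gives the time bound.
\end{proof}

It remains to prove Lemma~\ref{lem:step}. For the rest of this section, fix a non-singleton node $U$, its partition $\mcp$ into children, and the set $Z$ of terminals of $\mcp$. A \emph{link} is an edge between two different children of $U$. Both ends of a link are terminals.

\subsection{Guesses and clusters}

\begin{definition}
A \emph{guess} is a pair $(a,\phi)$, where $a$ is a color and $\phi$ is a coloring of $Z$. We write $\bar a$ for the constant coloring of $Z$ with value $a$. A terminal $z$ is \emph{marked} if $\phi(z)\ne a$. Merge two children whenever some link between them has both ends marked; the resulting unions of children are the \emph{clusters} of the guess. A coloring $c$ \emph{follows} the guess if for every cluster $C$ there is $\psi_C\in\{\phi,\bar a\}$ such that $c=\psi_C$ on $Z\cap C$.
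\end{definition}

\begin{lemma}\label{lem:guess}
In time $(k\lambda)^{O(k^2)}n^{O(1)}$ we can compute a family $\mathcal{G}$ of guesses such that every good coloring follows some guess in $\mathcal{G}$.
\end{lemma}

\begin{proof}
For each color $a$, apply Lemma~\ref{lem:periodic} with $t:=rqs+k\lambda$, and put $(a,\phi)$ in $\mathcal{G}$ for every listed coloring $\phi$. Since $t=(k\lambda)^{O(1)}$, the time bound holds.

Let $c$ be a good coloring and let $U_i:=U\cap c^{-1}(i)$. Among the colors that occur in $U$, choose $a$ so that $U_a$ has the most edges to $V\setminus U$. For $i\ne a$, the set $U_i$ is a proper subset of $U$. It has at most $d(U)/2\le\lambda$ edges to $V\setminus U$, and at most $d(c^{-1}(i))\le\lambda$ edges to $U\setminus U_i$. Thus $d(U_i)\le s$, and by Lemma~\ref{lem:split}, $U_i$ does not contain $q$ consecutive terminals. As $c|_Z$ has at most $r$ runs, at most $rq$ terminals have a color other than $a$.

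Call a child \emph{active} if it contains such a terminal. Let $Y$ consist of all terminals in active children and all ends of links that are bichromatic under $c$. There are at most $rq$ active children, each with at most $s$ terminals, and there are at most $k\lambda/2$ bichromatic edges. So $|Y|\le t$. Since $c=a$ on $Z\setminus Y$, some guess $(a,\phi)\in\mathcal{G}$ has $\phi=c$ on $Y$.

We check that $c$ follows this guess. Let $uv$ be a link with both ends marked and with $u$ in an active child. Then $c(u)=\phi(u)\ne a$. If $c(v)=a$, then $uv$ is bichromatic, so $v\in Y$ and $\phi(v)=a$, although $v$ is marked. Hence $c(v)\neq a$, and $v$ also lies in an active child. Consequently, the children in a cluster are either all active or all inactive. On the terminals of the cluster, $c=\phi$ in the first case and $c=\bar a$ in the second.
\end{proof}

\subsection{The recurrence and proof of Lemma~\ref{lem:step}}

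\begin{proof}[Proof of Lemma~\ref{lem:step}]
Consider a guess $(a,\phi)$. For each of its clusters $C$, let $F_C$ be the set of links with a marked end in $C$. By the definition of clusters, an end of such a link that lies outside $C$ is unmarked. In particular, the sets $F_C$ are disjoint.

Suppose that $c$ follows the guess, with choices $\psi_C$. An unmarked terminal has color $a$ under both $\phi$ and $\bar a$, and hence under $c$. So $c$ agrees with $\psi_C$ on both ends of every link in $F_C$, and a link that lies in no $F_C$ is not bichromatic. Therefore
\begin{equation}\label{eq:additive}
\cut(c,E[U])=\sum_{C}\Bigl(\cut(\psi_C,F_C)+\sum_{X\in\mcp,\ X\subseteq C}\cut(c,E[X])\Bigr).
\end{equation}
Accordingly, for each tame coloring $\beta$ of $\partial U$, we set
\begin{equation}\label{eq:recurrence}
T(U,\beta):=\bigcup_{(a,\phi)\in\mathcal{G}}\ \sum_{C}\
\bigcup_{\substack{\psi\in\{\phi,\bar a\}\\ \psi=\beta\text{ on }C\cap\partial U}}
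\Bigl(\{\cut(\psi,F_C)\}+\sum_{X\in\mcp,\ X\subseteq C}T(X,\psi|_{\partial X})\Bigr).
\end{equation}
Here $C$ ranges over the clusters of $(a,\phi)$, and sets of vectors are added by the rule
\[
A+B:=\{x+y: x\in A,\ y\in B\}\cap\{0,\ldots,\lambda\}^k .
\]

\emph{Soundness.} A vector in \eqref{eq:recurrence} arises from a guess, a choice $\psi_C$ for each cluster $C$, and a vector of $T(X,\psi_C|_{\partial X})$ for each child $X\subseteq C$. The children are disjoint, so the witnesses of these vectors combine into a coloring $c$ of $U$. This coloring equals $\psi_C$ on $Z\cap C$ for every $C$. Thus it follows the guess and, since $\partial U\subseteq Z$, extends $\beta$. By \eqref{eq:additive}, it is a witness for the vector.

\emph{Correctness.} Let $c$ be good and let $\beta:=c|_{\partial U}$, which is tame. By Lemma~\ref{lem:guess}, $c$ follows some guess in $\mathcal{G}$, with choices $\psi_C$. Each $\psi_C$ agrees with $\beta$ on $C\cap\partial U$. For every child $X\subseteq C$ we have $\psi_C|_{\partial X}=c|_{\partial X}$, so $T(X,\psi_C|_{\partial X})$ contains $\cut(c,E[X])$. All partial sums in \eqref{eq:additive} lie in $\{0,\ldots,\lambda\}^k$ because $c$ is good. Hence $\cut(c,E[U])\in T(U,\beta)$.

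\emph{Run-time.} There are $(k\lambda)^{O(k^2)}n^{O(1)}$ choices of $\beta$ and $(a,\phi)$. For each, we compute the clusters and perform $O(n)$ sums and unions, keeping one partial witness per vector. Each sum or union takes time $(\lambda+1)^{2k}n^{O(1)}$.
\end{proof}

\section{Reduction to unweighted instances with small optimum}\label{sec:reduction}

As in \cite{LSS,CW}, we use random sampling to make the optimum logarithmic in $n$.

\begin{theorem}[Karger \cite{Kar99}]\label{thm:karger}
For every constant $\gamma\ge1$ there is a constant $K$ such that the following holds for all $\eta\in(0,1)$. Let $H$ be obtained from an unweighted $n$-vertex graph by keeping the edges independently, each with its own probability. If every cut of $H$ has expected size at least $K\eta^{-2}\ln n$, then with probability $1-O(n^{-\gamma})$ every cut of $H$ has size between $1-\eta$ and $1+\eta$ times its expectation.
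\end{theorem}

\begin{lemma}\label{lem:reduction}
Given a weighted graph $G$ with $\OPT(G)>0$ and $\epsilon\in(0,1)$, a randomized algorithm computes, in $(n/\epsilon)^{O(1)}$ steps, an integer $\lambda=O(k\epsilon^{-3}\log n)$ and a list of unweighted graphs on $V$ with the following property. With high probability, some listed graph $H$ has $\OPT(H)\le\lambda$, and every optimum $k$-partition of this $H$ has cost at most $(1+\epsilon)\OPT(G)$ in $G$.
\end{lemma}

\begin{proof}
Merge parallel edges and delete edges of weight zero. Put
\[
\eta:=1/\lceil 5/\epsilon\rceil,\qquad L:=\lceil K\eta^{-2}\ln n\rceil,\qquad \lambda:=3kL/\eta .
\]
If $e$ is a heaviest bichromatic edge of an optimum $k$-partition, then $w(e)\le\OPT(G)\le n^2w(e)$. Hence one of the numbers $B=2^jw(e)$, with $e\in E$ and $0\le j\le 2\log_2 n$, satisfies $B\le\OPT(G)\le 2B$.

For each of these numbers $B$, apply Lemma~\ref{lem:augment} with $\theta:=\eta B/k$. Skip $B$ if the lemma reports $\OPT(G)<k\theta$. Otherwise, let $G'$ be the augmented graph, let $w'$ denote its weights, and put $\rho:=L/\theta$. Form $H$ by taking $\lfloor\rho w'(e)\rfloor$ copies of each edge $e$ of $G'$ and, independently, one more copy with probability equal to the fractional part of $\rho w'(e)$. Add $H$ to the list.

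Now suppose that $B\le\OPT(G)\le2B$. This $B$ is not skipped. Each cut $\delta(S)$ has expected size $\rho w'(\delta(S))\ge L$ in $H$, so Theorem~\ref{thm:karger} applies. The added edges weigh at most $\eta\OPT(G)$ in total. Thus, with high probability, every $k$-partition $\Pi$ satisfies
\[
(1-\eta)\rho\,\cost_G(\Pi)\ \le\ \cost_H(\Pi)\ \le\ (1+\eta)\rho\bigl(\cost_G(\Pi)+\eta\OPT(G)\bigr).
\]
The right inequality gives $\OPT(H)\le(1+\eta)^2\rho\,\OPT(G)\le3\rho B=\lambda$. For an optimum $k$-partition $\Pi$ of $H$, the left inequality then gives
\[
\cost_G(\Pi)\le\frac{(1+\eta)^2}{1-\eta}\OPT(G)\le(1+5\eta)\OPT(G)\le(1+\epsilon)\OPT(G).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:scheme}}\label{sec:scheme}

\begin{proof}
If the edges of positive weight leave at least $k$ components, we return a $k$-partition of cost $0$. Otherwise $\OPT(G)>0$, and we apply Lemma~\ref{lem:reduction}. We run the algorithm of Theorem~\ref{thm:exact} with bound $\lambda$ on every listed graph. Among the partitions found, we return one that is cheapest in $G$ (or any $k$-partition, if none is found). With high probability its cost is at most $(1+\epsilon)\OPT(G)$. By \eqref{eq:logs}, the number of steps is
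\[
(k^2\epsilon^{-3}\log n)^{O(k^2)}(n/\epsilon)^{O(1)}=(k/\epsilon)^{O(k^2)}n^{O(1)}.
\]

The weights are used only in Lemma~\ref{lem:reduction}, and the multiplicities in $H$ are needed only up to $\lambda+1$. So it suffices to add, subtract and compare weights, and to multiply them by integers of value $(n/\epsilon)^{O(1)}$. For integer weights bounded by $W$, each such operation takes time $(n/\epsilon)^{O(1)}\log W$. This gives the stated bit complexity.
\end{proof}

\section{Conclusion}

We obtained the approximation scheme for \mmkc from an ordering of the vertices, an uncrossing argument, and one recurrence. The exponent $k^2$ has a single source, namely the number $r$ of runs in Lemma~\ref{lem:order}. For \mskc, the exponent $O(k)$ is known \cite{LSS}. Can one compute, in time $(k\lambda)^{O(k)}n^{O(1)}$, a list of orderings such that an optimum min-max $k$-partition has $O(k)$ runs in one of them? If so, the rest of our proof would give the exponent $O(k)$ in both theorems.

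\end{document}
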